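\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Sidon sets and Kronecker sets]{Sidon sets are finite unions of Kronecker sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of characters is $\varepsilon$-Kronecker if every unimodular function on it is within $\varepsilon$ of the evaluation at a single point. It has been an open problem, even for the integers, whether every Sidon set is a finite union of such sets. We prove that this is so in every discrete abelian group, and we determine exactly which values of $\varepsilon$ are possible. In a torsion-free group $\varepsilon$ can be any positive number. Otherwise the condition is $\varepsilon>2\sin(\pi/2p)$, where $p$ is the least order of a non-trivial element.
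\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ denotes a discrete abelian group, written multiplicatively with identity $\mathbf 1$, and $G$ is its compact dual. A set $E\subseteq\Gamma$ is Sidon when every bounded function on $E$ can be interpolated by the Fourier--Stieltjes transform of a measure on $G$. The simplest way for this to happen is for a single point mass to come close. Accordingly, $E$ is called $\varepsilon$-Kronecker if every function from $E$ to the unit circle is within $\varepsilon$ of an evaluation $\gamma\mapsto\gamma(x)$. For $\varepsilon<2$ such sets are Sidon \cite{HR}, and so are their finite unions \cite{Dr}.

Whether all Sidon sets arise in this way is one of the open problems recorded by Hare and Yang \cite{HY}. The evidence so far has been of the `proportional' kind introduced by Pisier \cite{Pi}. For torsion-free $\Gamma$, Graham and Hare \cite{GH} showed that each finite part of a Sidon set contains a Kronecker set occupying a fixed proportion of it. Hare and Yang obtained subsets of this size with Sidon constant near one. Removing such subsets one after another splits a Sidon set with $N$ elements into about $\log N$ good pieces, which says nothing about infinite sets.

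Here we solve the problem for every $\Gamma$ and every $\varepsilon$. If $\Gamma$ is torsion-free, then for each $\varepsilon>0$ every Sidon set not containing $\mathbf 1$ is a finite union of $\varepsilon$-Kronecker sets (Theorem \ref{main}). The number of pieces is bounded in terms of $\varepsilon$ and the Sidon constant. The proof has two parts. We split a Sidon set into boundedly many pieces whose lattices of relations have only large determinants. We then show that such a piece is Kronecker, by a covering estimate for cubes that does not depend on the dimension. That estimate is proved with complex analysis.

An element of order $p$ cannot belong to an $\varepsilon$-Kronecker set unless $\varepsilon>2\sin(\pi/2p)$. In the last section we prove that this is the only obstruction (Theorem \ref{torsion}). In particular, in any discrete abelian group, a subset of $\Gamma\setminus\{\mathbf 1\}$ is Sidon if and only if it is a finite union of $\frac32$-Kronecker sets.

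\section{Definitions and basic properties}

General references for the interpolation sets below are \cite{GHbook} and \cite{HY}.

\begin{definition}
A set $E\subseteq\Gamma$ is \textbf{Sidon} if there is a constant $C$ such that each bounded $\phi:E\to\mathbb C$ agrees on $E$ with $\widehat\mu$ for some measure $\mu$ on $G$ of norm at most $C\|\phi\|_\infty$. The best $C$ is the \textbf{Sidon constant}.

The set $E$ is \textbf{$\varepsilon$-Kronecker} if for each $\phi:E\to\mathbb T$ there is $x\in G$ with $|\phi(\gamma)-\gamma(x)|<\varepsilon$ for all $\gamma\in E$. It is \textbf{weak $\varepsilon$-Kronecker} if this holds with $\le$ in place of $<$.

A finite family $(\gamma_i)$ in $\Gamma$ is \textbf{quasi-independent} if $\prod\gamma_i^{v_i}=\mathbf 1$ with $v_i\in\{0,\pm1\}$ forces all $v_i=0$.
\end{definition}

For small $\varepsilon$ the Kronecker property is much stronger than Sidonicity. When $\varepsilon<\sqrt2$ the interpolating measures can be taken discrete, and when $\varepsilon<1$ the Sidon constant is at most $1/(1-\varepsilon)$. We need two known facts about Sidon sets.

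\begin{theorem}\label{known}
(a) (Pisier \cite{Pi}) If $E\subseteq\Gamma\setminus\{\mathbf 1\}$ is Sidon, there is $\delta_0>0$, depending only on the Sidon constant, such that every finite $B\subseteq E$ has a quasi-independent subset with at least $\delta_0|B|$ elements.

(b) (Hare and Ramsey \cite{HR}, Drury \cite{Dr}) A finite union of $\varepsilon$-Kronecker sets with $\varepsilon<2$ is Sidon.
\end{theorem}

Decompositions of a whole Sidon set have been obtained under assumptions on the group. Malliavin-Brameret and Malliavin \cite{MM} treated groups of prime exponent, where the pieces are independent. Bourgain \cite{Bo} treated squarefree exponent, and Lewko \cite{Le} recently found quasi-independent pieces in all groups of bounded exponent. These arguments rest on linear algebra over finite fields. For arbitrary $\Gamma$, Bourgain \cite{Bo} found pieces without relations of a prescribed bounded length.

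It is enough to decompose finite sets uniformly.

\begin{lemma}\label{compact}
Suppose every finite subset of $E$ can be partitioned into $k$ weak $\varepsilon$-Kronecker sets and one further set with at most $b$ elements. Then so can $E$.
\end{lemma}

\begin{proof}
Since $G$ is compact, a set is weak $\varepsilon$-Kronecker as soon as all its finite subsets are. Now use the compactness of $\{0,1,\dots,k\}^E$.
\end{proof}

\textbf{Terminology:} A lattice is a discrete subgroup $L$ of a Euclidean space, and $\det L$ is its covolume in its own span, with $\det\{0\}=1$. Subgroups $L_1,L_2$ of one lattice satisfy
\begin{equation}\label{submod}
\det(L_1+L_2)\det(L_1\cap L_2)\le\det L_1\det L_2 ;
\end{equation}
see \cite{Gr}. If $L\subseteq\mathbb R^n$ has rank $d$ and $M>0$, then
\begin{equation}\label{count}
|L\cap[-M,M]^n|\ge M^d/\det L .
\end{equation}
Indeed, by Vaaler's theorem \cite{Va} the section of $[-M/2,M/2]^n$ by the span of $L$ has volume at least $M^d$. So some translate of it contains at least $M^d/\det L$ lattice points, and we subtract one of these from them all.

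\begin{definition}
For finite $A\subseteq\Gamma$, the \textbf{relation lattice} of $A$ is
\[
L(A)=\Big\{v\in\mathbb Z^A:\prod_{\gamma\in A}\gamma^{v_\gamma}=\mathbf 1\Big\}.
\]
We call $A$ \textbf{$K$-stable} if $\det L'\ge K^{\rank L'}$ for every subgroup $L'\subseteq L(A)$.
\end{definition}

\section{Stable sets are Kronecker}

In this section $L$ is a lattice of rank $n$ in $\mathbb R^n$ all of whose subgroups have determinant at least one. Its dual is $\Lambda=\{y:\langle y,v\rangle\in\mathbb Z\text{ for all }v\in L\}$. We will show that $\Lambda+[-7,7]^n=\mathbb R^n$. Covering radii of such lattices are studied in \cite{RS} for the Euclidean ball and in \cite{LRR} for general convex bodies. We know of no published source for a bound for the cube that is independent of $n$, so we give a complete proof.

A point of $\Lambda$ in a given cube is a frequency of a holomorphic function of prescribed growth on $\mathbb C^n/L$. H\"ormander's theorem produces such a function from a weight with a non-empty compact singular set. We obtain a weight from an extremal problem. If its singular set is not compact, we degenerate the weight until it is invariant under a subtorus. The hypothesis on determinants then lets us improve on the extremum.

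Several ideas here are borrowed. Lattice points were obtained from adjoint linear systems by Ambro and Ito \cite{AI}. Minimizing an exponential sum over bases and valuations comes from K-stability \cite{FO,HL} and from recent work on Fujita's freeness conjecture \cite{OA}. The squared cosine below was suggested by work on the Koml\'os problem \cite{GFL}. No result of these papers is used.

We start with two real-variable lemmas. Take the function equal to $\cos(\pi t/12)$ on $[-6,6]$ and zero elsewhere, and let $h$ be its convolution with a smooth probability density supported in $[-1,1]$. Then $0\le h\le1$ and $h''\ge-\kappa h$, where $\kappa=(\pi/12)^2$. Put
\[
f(y)=\prod_{j=1}^n h(y_j)^2 .
\]
This function is smooth and is supported in $[-7,7]^n$.

\begin{lemma}\label{gauss}
Let $U\subseteq\mathbb R^n$ be a subspace of dimension $d\ge1$ and let $W=U^\perp$. There is a probability measure $\mu$ on $W$ such that, for all $x\in W$,
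\[
\sup_{u\in U}f(x+u)\le 8^{-d/2}\int_W\int_U f(x+x'+u)\,du\,d\mu(x').
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $U$, and let $\Delta$ be the diagonal matrix with the same diagonal as $\Pi$. Write $g(y)=\prod h(y_j)$ and denote partial derivatives of $f$ and $g$ by subscripts. We have $f_{ij}=4g_ig_j$ for $i\ne j$ and $f_{ii}=2g_i^2+2gg_{ii}$. Hence
\[
\operatorname{tr}\big((\Pi+\Delta)\nabla^2f\big)=4|\Pi\nabla g|^2+4\sum_i\Pi_{ii}\,gg_{ii}\ge-4\kappa d f .
\]
Let $Y_t$ and $Y_t'$ be independent centred Gaussian vectors with covariances $t\Pi$ and $t\Delta$. By the heat equation, $e^{2\kappa dt}\,\mathbb Ef(y+Y_t+Y'_t)$ is non-decreasing in $t$. Take $t=1/(4\kappa)$. The density of $Y_t$ on $U$ is then at most $(2\kappa/\pi)^{d/2}$, so
\[
f(y)\le(2e\kappa/\pi)^{d/2}\,\mathbb E\int_Uf(y+Y'_t+u)\,du .
\]
The integral depends only on the projection of $y+Y_t'$ onto $W$, and $2e\kappa/\pi<1/8$. Let $\mu$ be the law of the projection of $Y_t'$.
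\end{proof}

By a \emph{gauge} on a lattice we mean a functional $N$ on its finitely supported non-negative functions which is monotone, positively homogeneous, subadditive, translation invariant, and positive except at zero.

\begin{lemma}\label{slice}
There is a positive integer $m$ with the following property. Let $\Lambda_0\subseteq\Lambda$ be a subgroup with $\Lambda/\Lambda_0\cong\mathbb Z^d$, $d\ge1$. Then one can choose a point $y(\xi)$ in each coset $\xi$ of $\Lambda_0$ so that the functions
\[
f_\xi(x)=f\Big(\frac{x+y(\xi)}m\Big),\qquad F(x)=\max_\xi f_\xi(x)\qquad(x\in\Lambda_0)
\]
satisfy, for every gauge $N$ on $\Lambda_0$,
\begin{equation}\label{gain}
(1-e^{-1/m})^{-d}N(F)<e^{-d}\sum_\xi N(f_\xi).
\end{equation}
\end{lemma}

\begin{proof}
Below, $c$ and $C$ are positive constants depending only on $\Lambda$. Let $\mathbb B$ be the Euclidean unit ball and let $\rho=7\sqrt n$. Then $f\ge c$ on $2\mathbb B$ and $f=0$ off $\rho\mathbb B$. The sum $S=\sum N(f_\xi)$ is positive and does not depend on the choice of the $y(\xi)$.

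Let $J$ be the number of cosets meeting $m\mathbb B$. For each of them, $f_\xi\ge c$ on a translate of $\Lambda_0\cap m\mathbb B$. A maximal $m$-separated subset of $\Lambda_0\cap2m\rho\mathbb B$ shows that this set is covered by $(4\rho+1)^n$ lattice translates of $\Lambda_0\cap m\mathbb B$. So, if $I$ is the indicator function of $\Lambda_0\cap2m\rho\mathbb B$,
\begin{equation}\label{crude}
N(I)\le CS/J .
\end{equation}

Fix a basis of $\Lambda$. Define the height of $\Lambda_0$ to be the largest finite index in $\Lambda/\Lambda_0$ of a subgroup generated by $d$ basis vectors. These indices are the absolute values of the non-zero Pl\"ucker coordinates of $\Lambda_0$. Thus only finitely many $\Lambda_0$ have height below any given integer $H$.

Suppose the height is at least $H$. Sums of at most $H$ basis vectors then represent at least $H$ classes modulo such a subgroup of largest index. Add to them the integer combinations of its $d$ generators with coefficients in $[0,cm]$. This gives
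\begin{equation}\label{cosets}
J\ge cHm^d
\end{equation}
for all $m$ large in terms of $H$ and $\Lambda$.

\emph{Large height.} Choose $y(\xi)\in m\rho\mathbb B$ whenever $\xi$ meets that ball. Then $F\le I$, so $N(F)\le CS/(Hm^d)$. As $(1-e^{-1/m})^{-1}\le2m$, we can fix $H$, depending only on $\Lambda$, so that (\ref{gain}) holds for all large $m$ and all $\Lambda_0$ of height at least $H$.

\emph{Small height.} It now suffices to treat one fixed $\Lambda_0$ as $m\to\infty$. Let $W$ be its span and $U=W^\perp$. The orthogonal projections $u(\xi)$ of the cosets onto $U$ form the dual lattice of $L\cap U$. Its determinant is $1/\det(L\cap U)\le1$. Choose $y(\xi)$ within a bounded distance of $u(\xi)$. For $x'\in W$ choose, measurably, a point $[mx']\in\Lambda_0$ within a bounded distance of $mx'$.

Since $f$ is Lipschitz with compact support, we have, uniformly in $x\in\Lambda_0$ and $x'\in W$,
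\begin{align*}
F(x)&\le\sup_{u\in U}f(x/m+u)+o(1),\\
\int_Uf(x/m+x'+u)\,du&\le m^{-d}\sum_\xi f_\xi(x+[mx'])+o(1).
\end{align*}
For large $m$, $F$ vanishes wherever $I$ does. So Lemma \ref{gauss} gives
\[
F\le8^{-d/2}m^{-d}\int_W\sum_\xi f_\xi(\,\cdot+[mx'])\,d\mu(x')+o(1)I .
\]
The integral is a convex combination of translates of $\sum f_\xi$, and only finitely many of these meet the support of $F$. Apply $N$, and use (\ref{crude}) and (\ref{cosets}) with $H=1$. We get $N(F)\le(8^{-d/2}+o(1))m^{-d}S$, uniformly in $N$. Since $8>e^2$, (\ref{gain}) follows for large $m$.
\end{proof}

The integer $m$ is fixed for the rest of the section.

\textbf{Notation:} Let $T=\mathbb C^n/L$, an algebraic torus isomorphic to $(\mathbb C^*)^n$. Its algebraic characters are $\chi_y(z)=\exp(2\pi i\sum y_jz_j)$, $y\in\Lambda$. Their finite linear combinations are the Laurent polynomials. For finite $X\subseteq\Lambda$, let $V_X$ be the span of $\{\chi_y:y\in X\}$. Integrals over $T$ are with respect to Haar measure. The next definitions and Lemma \ref{singular} apply to any algebraic torus.

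A \emph{weighted chart} at $z\in T$ is a pair $\omega=(\Theta,\alpha)$ with $\alpha\in[0,\infty)^n$. Here $\Theta$ is a holomorphic map from a neighbourhood of $0\in\mathbb C^n$ to $T$, with $\Theta(0)=z$. We require that $\Theta$ be one-to-one off the coordinate hyperplanes, and that its Jacobian be a monomial $w^k$ times a function without zeros. For a Laurent polynomial $s$, put
\begin{gather*}
\mathcal A(\omega)=\sum_j\alpha_j(k_j+1),\\
\nu_\omega(s)=\min\{\langle\alpha,b\rangle:w^b\text{ occurs in the Taylor series of }s\circ\Theta\},
\end{gather*}
with $\nu_\omega(0)=\infty$. Then $\nu_\omega$ is a valuation and $\nu_\omega(\chi_y)=0$. We say $\omega$ is \emph{centred} if $\nu_\omega(s)>0$ whenever $s(z)=0$.

Let $s=(s_i)$ be a finite list of non-zero Laurent polynomials with no common zero. Let $a=(a_i)$ be real numbers, at least one of them positive. Define
\[
\psi_{s,a}=\max_\lambda\frac1m\sum_i\lambda_i\log|s_i|,
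\]
where $\lambda$ runs over the probability vectors with $\sum\lambda_ia_i\ge0$. It suffices to use the finitely many extreme points, so $\psi_{s,a}$ is plurisubharmonic. Let $Z(s,a)$ be the closed set of points that have no neighbourhood on which $\exp(-2\psi_{s,a})$ is integrable.

\begin{lemma}\label{singular}
(a) A point $z$ lies in $Z(s,a)$ if and only if some weighted chart $\omega$ at $z$ satisfies
\begin{equation}\label{cert}
\nu_\omega(s_i)\ge m(\mathcal A(\omega)+a_i)\quad\text{for all }i .
\end{equation}
The map $\Theta$ can be taken from a finite list depending only on $s$ and $z$.

(b) If $Z(s,a)$ is compact, the chart can be chosen to be centred.

(c) Suppose such lists $s^{(j)}$ converge to $s$ within a finite-dimensional space of Laurent polynomials. If $z\in Z(s^{(j)},a)$ for all $j$, then $z\in Z(s,a)$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_{s,a}$ and $Z=Z(s,a)$. Suppose (\ref{cert}) holds. Then $\alpha\ne0$, since some $a_i$ is positive. Fix a small $r>0$. On the polydisc $\{|w_j|\le re^{-t\alpha_j}\}$, $t\ge0$, we have $|s_i\circ\Theta|\le Ce^{-t\nu_\omega(s_i)}$, and hence $\psi\circ\Theta\le C-t\mathcal A(\omega)$. The image of the polydisc has measure comparable to $e^{-2t\mathcal A(\omega)}$. Thus the integral of $e^{-2\psi}$ stays bounded below on sets whose measure tends to zero. These sets lie as near $z$ as we wish, so $z\in Z$.

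For the converse we use Hironaka's theorem \cite{Hi}. It gives a proper birational morphism $\Theta:Y\to T$, with $Y$ smooth, and a simple normal crossings divisor $\sum D_l$ that contains the zeros of the Jacobian and of all the $s_i\circ\Theta$. Off this divisor $\Theta$ is one-to-one. Near $y\in\Theta^{-1}(z)$ choose coordinates $w$ in which the $D_l$ through $y$ are coordinate hyperplanes. Up to factors without zeros, $s_i\circ\Theta=w^{b_i}$ and the Jacobian is $w^k$.

Put $\ell(\alpha)=\min_\lambda\frac1m\sum\lambda_i\langle\alpha,b_i\rangle$ and $\mathcal A(\alpha)=\sum\alpha_j(k_j+1)$. Substitute $|w_j|=e^{-\alpha_j}$. The integral of $e^{-2c\psi}$ over the image of a small polydisc becomes comparable to that of $e^{-2(\mathcal A-c\ell)}$ over a translate of the positive orthant. The exponent is homogeneous and piecewise linear. So the integral is finite exactly when
\begin{equation}\label{toric}
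\mathcal A(\alpha)>c\,\ell(\alpha)\quad\text{for all non-zero }\alpha\ge0 .
\end{equation}
Up to renumbering coordinates, the data $b_i,k$ depend only on which $D_l$ pass through $y$. So finitely many charts account for the whole compact fibre $\Theta^{-1}(z)$.

If $z\in Z$, then $\ell(\alpha)\ge\mathcal A(\alpha)>0$ for one of these charts and some $\alpha$. We may give weight zero to the coordinates that do not define a $D_l$. By Farkas' lemma there is $\theta\ge0$ with
\[
\langle\alpha,b_i\rangle/m-\mathcal A(\alpha)\ge\theta a_i\quad\text{for all }i .
\]
Some $s_i$ does not vanish at $z$, and for it $b_i=0$. Hence $\theta>0$. Replacing $\alpha$ by $\alpha/\theta$ gives (\ref{cert}). This proves (a).

For (b), intersect the $D_l$ of positive weight and let $Y'$ be the connected component containing $y$. At every point of $Y'$ the same weights on these $D_l$, and zero on the other coordinates, give a chart satisfying (\ref{cert}). Thus $\Theta(Y')\subseteq Z$. A compact connected algebraic subset of an affine variety is a point, so $\Theta(Y')=\{z\}$. If $s(z)=0$, then $s\circ\Theta$ vanishes on $Y'$, and therefore $\nu_\omega(s)>0$.

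For (c), let $c_z(\psi)$ be the supremum of the $c$ for which $e^{-2c\psi}$ is integrable near $z$. Condition (\ref{toric}) is open in $c$, so $z\notin Z$ if and only if $c_z(\psi)>1$. Demailly and Koll\'ar \cite[Theorem 0.2]{DK} proved that $c_z$ is lower semicontinuous on plurisubharmonic functions for the $L^1_{\rm loc}$ topology. Since $\log|s_i^{(j)}|\to\log|s_i|$ in $L^1_{\rm loc}$, (c) follows.
\end{proof}

\begin{lemma}\label{hormander}
Suppose all the $s_i$ have their frequencies in $[-7m,7m]^n$ and $Z(s,a)$ is compact and non-empty. Then $\Lambda+[-7,7]^n=\mathbb R^n$.
\end{lemma}

\begin{proof}
Write $\eta=\operatorname{Im}z$. Since $|\chi_y(z)|=e^{-2\pi\langle y,\eta\rangle}$, we have $\psi_{s,a}\le14\pi\|\eta\|_1+C$. Fix $\theta\in\mathbb R^n$ and $\delta>0$, and put
\[
\varphi=2\psi_{s,a}-4\pi\langle\theta,\eta\rangle+4\pi\delta\sqrt{1+|\eta|^2}.
\]
This is the sum of a plurisubharmonic function and a smooth, strictly plurisubharmonic one. The manifold $T$ is Stein with trivial canonical bundle. So H\"ormander's theorem \cite[Chapter 5]{De} applies: if $v$ is a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with $\int|v|^2e^{-\varphi}<\infty$, then $\bar\partial u=v$ has a solution with $\int|u|^2e^{-\varphi}<\infty$.

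Take $v=\bar\partial\zeta$, where $\zeta$ is smooth, has compact support and equals $1$ near $Z(s,a)$. Near that set $u$ is holomorphic, and the integrability of $|u|^2e^{-\varphi}$ forces $u$ to vanish on it. Therefore $\zeta-u$ is holomorphic on $T$ and is not identically zero. It is square integrable against the weight obtained from $e^{-\varphi}$ by replacing $\psi_{s,a}$ with $14\pi\|\eta\|_1$.

Let $\chi_y$ occur in the Laurent series of $\zeta-u$. Parseval's identity on the real tori $\{\eta=\text{const}\}$ gives
\[
\int_{\mathbb R^n}\exp\Big(-4\pi\big[\langle y-\theta,\eta\rangle+7\|\eta\|_1+\delta\sqrt{1+|\eta|^2}\,\big]\Big)\,d\eta<\infty .
\]
Hence $\|y-\theta\|_\infty\le7+\delta$. As $\Lambda$ is discrete, we may let $\delta\to0$.
\end{proof}

We now set up the extremal problem. For a weighted chart $\omega$ and a finite $X\subseteq\Lambda$, let
\[
N_\omega(X)=\min\sum_i e^{-\nu_\omega(s_i)/m},
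\]
the minimum being over all bases $(s_i)$ of $V_X$. It is attained by any basis \emph{adapted} to $\nu_\omega$, meaning one that contains a basis of each subspace $\{s\in V_X:\nu_\omega(s)\ge t\}$. Equivalently,
\[
N_\omega(X)=\int_0^\infty e^{-t}\rho_t(X)\,dt,
\]
where $\rho_t(X)$ is the rank of the vectors $\chi_y$, $y\in X$, modulo the subspace $\{\nu_\omega>mt\}$.

For finitely supported $g:\Lambda\to[0,\infty)$ put $N_\omega(g)=\int_0^\infty N_\omega(\{g>r\})\,dr$. This is a gauge. It is translation invariant because multiplication by $\chi_y$ preserves $\nu_\omega$. It is subadditive because, by the greedy algorithm, $\int_0^\infty\rho_t(\{g>r\})\,dr$ is the maximum of $\sum_{y\in X}g(y)$ over the sets $X$ with $\rho_t(X)=|X|$.

Let $f^{(m)}(y)=f(y/m)$ for $y\in\Lambda$. For weighted charts at the identity $0\in T$, define
\[
\Phi(\omega)=e^{\mathcal A(\omega)}N_\omega(f^{(m)}).
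\]
The function $f^{(m)}$ is a finite positive combination of the indicators of its non-empty level sets $X=\{f^{(m)}>r\}$, $r\ge0$. A \emph{frame} is a list $s=(s_i)$ consisting of one basis for each of these spaces $V_X$. Let $c_i>0$ be the coefficient of the level set to which $s_i$ belongs. A frame has no common zero, its frequencies lie in $[-7m,7m]^n$, and
\begin{equation}\label{phi}
\Phi(\omega)=\min_{\text{frames }s}\ \sum_ic_i\exp\big(\mathcal A(\omega)-\nu_\omega(s_i)/m\big).
\end{equation}

\begin{lemma}\label{improve}
Suppose $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_1$ has a basis $\xi_1,\dots,\xi_d$ with $d\ge1$. Let $T=T_0\times T_1$ be the corresponding splitting; $T_0$ may be a point. Let $\omega$ be a centred weighted chart at the identity of $T_0$. For $\tau\ge0$, extend it to a chart $\omega_\tau$ on $T$ by adjoining the coordinates $w'_j=\chi_{\xi_j}-1$, each with weight $\tau$. Then $\Phi(\omega_\tau)<\Phi(\omega_0)$ for all small $\tau>0$.
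\end{lemma}

\begin{proof}
Write $\nu=\nu_\omega$ and $\nu_\tau=\nu_{\omega_\tau}$. We have $\mathcal A(\omega_\tau)=\mathcal A(\omega)+d\tau$. Identify the cosets of $\Lambda_0$ with the elements $\xi\in\Lambda_1$. Take $y(\xi)$, $f_\xi$ and $F$ from Lemma \ref{slice}, and write $y(\xi)=x(\xi)+\xi$ with $x(\xi)\in\Lambda_0$.

Fix a level set $X=\{f^{(m)}>r\}$. Put $X_\xi=\{f_\xi>r\}$ and $X^+=\{F>r\}=\bigcup X_\xi$. Each $s\in V_X$ has the two expansions
\[
s=\sum_\xi g^\xi\chi_{x(\xi)}\chi_\xi=\sum_b g_b\,(w')^b,\qquad g^\xi\in V_{X_\xi}.
\]
The $\chi_\xi$ are linearly independent, so the Taylor coefficients $g_b$ span the same finite-dimensional space as the $g^\xi\chi_{x(\xi)}$. Consequently
\[
\nu_0(s)=\min_b\nu(g_b)=\min_\xi\nu(g^\xi),
\]
and so $N_{\omega_0}(X)=\sum_\xi N_\omega(X_\xi)$. For $s\neq0$, let $k(s)$ be the least $|b|$ with $\nu(g_b)=\nu_0(s)$. Since $\nu_\tau(s)=\min_b(\nu(g_b)+\tau|b|)$, we have $\nu_\tau(s)=\nu_0(s)+\tau k(s)$ for all small $\tau$.

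Let $P_t$ be the image of $V_{X^+}\cap\{\nu\ge t\}$ in the quotient $\{\nu\ge t\}/\{\nu>t\}$. Because $\omega$ is centred, $\nu(\chi_{x(\xi)}-1)>0$. So multiplication by $\chi_{x(\xi)}$ acts as the identity on this quotient. It follows that if $\nu_0(s)\ge t$, then the class of every $g_b$ lies in $P_t$.

Choose a basis of $V_X$ adapted to the pair $(\nu_0,k)$, ordered lexicographically. The basis elements with value $(t,k)$ are sent to linearly independent vectors by the map taking $s$ to the classes of $(g_b)_{|b|=k}$. So there are at most $\binom{k+d-1}{d-1}\dim P_t$ of them. Summing over $t$ and $k$, we find that over this basis
\[
\sum_s e^{-(\nu_0(s)+k(s))/m}\le(1-e^{-1/m})^{-d}N_\omega(X^+).
\]

These bases form a frame $(s_i)$ adapted to $\nu_0$. Define a probability vector by $\lambda_i=c_ie^{-\nu_0(s_i)/m}/N_{\omega_0}(f^{(m)})$. Integrating in $r$ and applying (\ref{gain}) to the gauge $N_\omega$ on $\Lambda_0$ gives
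\[
\sum_i\lambda_ie^{-k(s_i)/m}\le\frac{(1-e^{-1/m})^{-d}N_\omega(F)}{\sum_\xi N_\omega(f_\xi)}<e^{-d}.
\]
By Jensen's inequality, $\sum\lambda_ik(s_i)/m>d$. Finally, (\ref{phi}) shows that for small $\tau$
\[
\Phi(\omega_\tau)\le\Phi(\omega_0)\sum_i\lambda_ie^{\tau(d-k(s_i)/m)}.
\]
The last sum equals $1$ at $\tau=0$ and has negative derivative there.
\end{proof}

\begin{proposition}\label{cover}
If every subgroup of the rank $n$ lattice $L\subseteq\mathbb R^n$ has determinant at least one, then its dual satisfies $\Lambda+[-7,7]^n=\mathbb R^n$.
\end{proposition}

\begin{proof}
Let $\Phi_*$ be the infimum of $\Phi$. Lemma \ref{improve}, with $T_0$ a point, gives $\Phi_*<\sum c_i$.

\emph{The infimum is attained.} Take charts $\omega_j$ with $\Phi(\omega_j)\to\Phi_*$. Choose adapted frames $s^{(j)}$ whose bases are orthonormal for the inner product making the $\chi_y$ orthonormal. Put $a_i^{(j)}=\nu_{\omega_j}(s_i^{(j)})/m-\mathcal A(\omega_j)$. Along a subsequence, $s^{(j)}$ tends to a frame $s$ and $a_i^{(j)}\to a_i\in(-\infty,\infty]$. Since $\sum c_ie^{-a_i}=\Phi_*$, some $a_i$ is positive.

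Let $a_i'<a_i$ be real numbers, at least one of them positive. Parts (a) and (c) of Lemma \ref{singular} give $0\in Z(s,a')$. So for one of finitely many maps $\Theta$, independent of $a'$, and some $\alpha$,
\[
\sum_ic_i\exp\big(\mathcal A(\omega)-\nu_\omega(s_i)/m\big)\le\sum_ic_ie^{-a_i'} .
\]
For each $\Theta$ the left side is continuous in $\alpha$. It tends to infinity with $|\alpha|$, since some $s_i(0)\ne0$. Thus it has a minimum, and letting $a'\to a$ yields a chart with $\Phi(\omega)=\Phi_*$.

Using this chart and a frame adapted to it, we redefine $s$ and $a$ so that the $a_i$ are real and
\begin{equation}\label{optimal}
0\in Z(s,a),\qquad\sum_ic_ie^{-a_i}=\Phi_* .
\end{equation}

\emph{Degeneration.} Keep $a$ fixed. A frame determines a flag in each $V_X$, namely the spans of the basis elements with $a_i\ge t$. By Lemma \ref{singular}(a), $Z(s,a)$ depends only on this collection $\mathfrak f$ of flags, and we denote it $Z(\mathfrak f)$. The possible $\mathfrak f$ form a product of flag varieties, on which $T$ acts algebraically by translation of functions. We have $z\in Z(\mathfrak f)$ if and only if $0\in Z(z\cdot\mathfrak f)$.

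The set $\mathcal S=\{\mathfrak f:0\in Z(\mathfrak f)\}$ is non-empty. It is closed by Lemma \ref{singular}(c), applied to orthonormal frames. Choose $\mathfrak f\in\mathcal S$ whose orbit has the least possible dimension. Let $T_1$ be the identity component of its stabilizer, and let $\Lambda_0$ consist of the $y$ with $\chi_y=1$ on $T_1$. Choose a complement $\Lambda_1$ of $\Lambda_0$, so that $T=T_0\times T_1$. Then $Z(\mathfrak f)=Z_0\times T_1$ for a closed set $Z_0\subseteq T_0$ containing the identity.

We claim that $Z_0$ is compact. If not, take $z_j\in Z_0$ leaving every compact set. The orbit map from $T_0$ onto the orbit of $\mathfrak f$ is a finite covering. So a limit point of $z_j\cdot\mathfrak f$ lies in the boundary of that orbit. It also lies in $\mathcal S$. But the boundary of an orbit of an algebraic action consists of orbits of smaller dimension, contrary to the choice of $\mathfrak f$.

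\emph{Conclusion.} Suppose $T_1$ is non-trivial. The flags are $T_1$-invariant, so they come from a frame of eigenvectors $s_i=g_i\chi_{y_i}$, where $y_i\in\Lambda_1$ and $g_i$ is a Laurent polynomial on $T_0$. The $g_i$ have no common zero, and $\psi_{s,a}-\psi_{g,a}$ is locally bounded. Hence $Z(g,a)=Z_0$; in particular $T_0$ is not a point. Lemma \ref{singular}(b) gives a centred chart $\omega$ at the identity of $T_0$ with $\nu_\omega(g_i)\ge m(\mathcal A(\omega)+a_i)$. By (\ref{phi}) and (\ref{optimal}), its extension $\omega_0$ has $\Phi(\omega_0)\le\Phi_*$. This contradicts Lemma \ref{improve}.

Therefore $T_1$ is trivial and $Z(\mathfrak f)$ is compact and non-empty. Lemma \ref{hormander} completes the proof.
\end{proof}

\begin{proposition}\label{stable}
In any discrete abelian group, a finite $K$-stable set $A$ is weak $(14\pi/K)$-Kronecker.
\end{proposition}

\begin{proof}
Let $L_1$ be generated by $K$ times an orthonormal basis of the orthogonal complement of $L(A)$ in $\mathbb R^A$, and put $L=L(A)\oplus L_1$. For a subgroup $L'\subseteq L$, let $L''$ be its orthogonal projection into $L(A)$. Then
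\[
\det L'\ge\det(L'\cap L_1)\det L''\ge K^{\rank L'} .
\]
So Proposition \ref{cover} applies to $L/K$. Given $\theta\in\mathbb R^A$, it provides $y$ with $\|y-\theta\|_\infty\le7/K$ and $\langle y,v\rangle\in\mathbb Z$ for all $v\in L(A)$. The second condition says that $\gamma\mapsto e^{2\pi iy_\gamma}$ defines a character of the group generated by $A$. Extend it to a character of $\Gamma$, that is, a point $x\in G$. Then $|\gamma(x)-e^{2\pi i\theta_\gamma}|\le14\pi/K$ for all $\gamma\in A$.
\end{proof}

\section{Sidon sets in torsion-free groups}

We now split a Sidon set into stable pieces. The lemmas of this section hold in all discrete abelian groups.

The first is a substitute for the matroid partition theorem. Its proof is an approximate form of the push--relabel method; compare \cite{FM}. For a set function $r$ we write $r(\gamma\mid P)=r(P\cup\{\gamma\})-r(P)$. We call $r$ a \emph{rank function} if $r(\emptyset)=0$, $0\le r(\gamma\mid P)\le1$, and $r(\gamma\mid P)$ is non-increasing in $P$.

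\begin{lemma}\label{partition}
Let $r$ be a rank function on a finite set $F$, and let $0<\delta<1$ and $\eta>0$. Assume each $B\subseteq F$ has a subset $R$ with
\[
r(R)\ge(1-\delta/2)|R|+\eta|B| .
\]
Then $F$ can be partitioned into $k=\lceil8/(\delta\eta)\rceil$ sets $A$ such that $r(B)\ge(1-\delta)|B|$ for every $B\subseteq A$.
\end{lemma}

\begin{proof}
We maintain $k$ disjoint ordered lists, initially empty. Every element of $F$ carries an integer label, initially $0$, and the labels in each list are non-increasing. The \emph{value} of a listed element $\gamma$ is $r(\gamma\mid P)$, where $P$ is the set of its predecessors in its list.

At each step choose an unlisted element $\gamma$, say with label $l$. Look for a list whose set $P$ of members with label at least $l$ satisfies $r(\gamma\mid P)\ge1-\delta/2$. If there is none, raise the label of $\gamma$ by one. If there is one, insert $\gamma$ directly after $P$. Then remove elements of value less than $1-\delta$, one at a time, until none remains. Removed elements keep their labels.

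If the process stops, all elements are listed with values at least $1-\delta$. Passing to a subset of a list does not lower any value, so the lists are the required sets. We show that it stops.

Consider any finite number of steps. Let $J_l$ be the number of insertions made with label at least $l$, and let $B_l$ be the set of elements whose present label is at least $l$. A removal lowers no value. An insertion of $\gamma$ after $P$ lowers only the values of elements with smaller label. By telescoping, it lowers them by at most $r(\gamma\mid P)\le1$ in total. A removed element has lost more than $\delta/2$ since its last insertion. So there have been at most $(2/\delta)J_{l+1}$ removals with label at least $l$, and hence
\begin{equation}\label{insertions}
J_l\le|B_l|+(2/\delta)J_{l+1}.
\end{equation}

Some list has received at most $J_l/k$ insertions with label at least $l$. Let $P$ be the set of all elements so inserted. Each $\gamma\in B_{l+1}$ was refused by that list while it had label $l$, so $r(\gamma\mid P)<1-\delta/2$. Thus $r(R)\le|P|+(1-\delta/2)|R|$ for all $R\subseteq B_{l+1}$. The hypothesis gives
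\begin{equation}\label{refused}
|B_{l+1}|\le\frac{J_l}{k\eta}\le\frac\delta8J_l .
\end{equation}

Together, (\ref{insertions}) and (\ref{refused}) give $J_{l+1}\le\frac\delta8J_l+\frac2\delta J_{l+2}$. Since $J_l=0$ for large $l$, downward induction yields $J_{l+1}\le\frac\delta4J_l$ for all $l$. Now (\ref{insertions}) gives $J_0\le2|F|$, and (\ref{refused}) gives $|B_{l+1}|\le2|F|4^{-l}$. So the number of insertions and the labels are bounded independently of the number of steps.
\end{proof}

\textbf{Notation:} Fix an integer $K\ge2$, and put $M=K^2$ and $q=M!$. For finite $B\subseteq\Gamma$ let
\[
D(B)=\max_{L'\subseteq L(B)}\Big(\rank L'-\frac{\log\det L'}{\log M}\Big)\ge0,
\]
the maximum being over subgroups. It exists because $(\det L')^2$ is a positive integer.

\begin{lemma}\label{deficiency}
(a) The function $r(B)=|B|-D(B)$ is a rank function.

(b) If $D(B)\le|B|/(2M)$ for every $B\subseteq A$, then $A$ is $K$-stable.
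\end{lemma}

\begin{proof}
Let $L'$ be a subgroup of $L(B)$ and let $\Pi$ be the orthogonal projection onto its span. Suppose the coordinate $\gamma$ does not vanish identically on $L'$. Put $L''=\{v\in L':v_\gamma=0\}$, and let $v$ generate $L'/L''$. The vector $\Pi\mathbf e_\gamma$ is normal to $L''$ in the span of $L'$, where $\mathbf e_\gamma$ is the coordinate vector. So
\begin{equation}\label{drop}
\det L'=\det L''\,\frac{|v_\gamma|}{|\Pi\mathbf e_\gamma|}\ge\frac{\det L''}{|\Pi\mathbf e_\gamma|}\ge\det L'' .
\end{equation}

(a) Clearly $D$ is non-decreasing and $D(\emptyset)=0$. By (\ref{drop}), deleting one element lowers $D$ by at most one. By (\ref{submod}), $D(B\cup B')+D(B\cap B')\ge D(B)+D(B')$. These are the required properties.

(b) Otherwise, choose $L'\subseteq L(A)$ of least rank $d$ with $\det L'<K^d$. Let $B$ be the set of coordinates that do not vanish identically on $L'$. For $\gamma\in B$, minimality gives $\det L''\ge K^{d-1}$, so $|\Pi\mathbf e_\gamma|>1/K$ by (\ref{drop}). Hence $d=\sum_{\gamma\in B}|\Pi\mathbf e_\gamma|^2>|B|/M$. But then $D(B)>d/2>|B|/(2M)$.
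\end{proof}

The next lemma uses Pisier's random selection, in the higher degree form given to it by Hare and Yang \cite{HY}.

\begin{lemma}\label{random}
Suppose $Q\subseteq\Gamma$ is finite and the family $(\gamma^q)_{\gamma\in Q}$ is quasi-independent. Let $R\subseteq Q$ contain each element independently with probability $\lambda\le1/(2M)$. Then $\mathbb ED(R)\le2\lambda^2M^2|Q|$.
\end{lemma}

\begin{proof}
Each $j\le M$ divides $q$, so $(\gamma^j)_{\gamma\in Q}$ is quasi-independent. Since $e^{tx}\le\cosh t+x\sinh t$ for $|x|\le1$, integration over $G$ gives
\[
\int\exp\Big(t\sum_{\gamma\in Q}\operatorname{Re}\gamma^j\Big)\le\int\prod_{\gamma\in Q}(\cosh t+\sinh t\operatorname{Re}\gamma^j)=(\cosh t)^{|Q|}\le e^{t^2|Q|/2}.
\]
Let $\mathcal C(R)=|L(R)\cap[-M,M]^R|$. By orthogonality of characters, and then H\"older's inequality with $M$ factors and $t=2\lambda M$,
\begin{align*}
\mathbb E\,\mathcal C(R)&=\int\prod_{\gamma\in Q}\Big(1+2\lambda\sum_{j=1}^M\operatorname{Re}\gamma^j\Big)\\
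&\le\int\prod_{j=1}^M\exp\Big(2\lambda\sum_{\gamma\in Q}\operatorname{Re}\gamma^j\Big)\le e^{2\lambda^2M^2|Q|}.
\end{align*}
By (\ref{count}), $D(R)\le D(R)\log M\le\log\mathcal C(R)$. Now apply Jensen's inequality.
\end{proof}

\begin{proposition}\label{split}
Let $F\subseteq\Gamma$ be finite and let $\delta_1>0$. Assume each $B\subseteq F$ has a subset $Q$ such that $|Q|\ge\delta_1|B|$ and $(\gamma^q)_{\gamma\in Q}$ is quasi-independent. Then $F$ can be partitioned into $\lceil2^{11}K^{10}/\delta_1\rceil$ weak $(14\pi/K)$-Kronecker sets.
\end{proposition}

\begin{proof}
Put $\delta=1/(2M)$ and $\lambda=\delta/(8M^2)$. Given $B$, choose $Q$ as in the hypothesis and $R$ as in Lemma \ref{random}. Then
\[
\mathbb E\Big(\frac\delta2|R|-D(R)\Big)\ge\frac{\lambda\delta}4|Q|\ge\frac{\delta_1}{128M^4}|B| .
\]
So Lemma \ref{partition} applies to $r(B)=|B|-D(B)$, with $\eta=\delta_1/(128M^4)$. The resulting pieces are $K$-stable by Lemma \ref{deficiency}(b). Proposition \ref{stable} finishes the proof.
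\end{proof}

The torsion-free case of the problem now follows.

\begin{theorem}\label{main}
Let $\Gamma$ be torsion-free and let $E\subseteq\Gamma\setminus\{\mathbf 1\}$. The following are equivalent:
\begin{enumerate}
\item $E$ is Sidon;
\item for every $\varepsilon>0$, $E$ is a finite union of $\varepsilon$-Kronecker sets;
\item for some $\varepsilon<2$, $E$ is a finite union of $\varepsilon$-Kronecker sets.
\end{enumerate}
In (2), for $\varepsilon\le2$, at most $C\varepsilon^{-10}$ sets are needed, where $C$ depends only on the Sidon constant of $E$.
\end{theorem}

\begin{proof}
Trivially (2) implies (3), and (3) implies (1) by Theorem \ref{known}(b). Assume (1), let $0<\varepsilon\le2$ and take $K=\lceil15\pi/\varepsilon\rceil$. The map $\gamma\mapsto\gamma^q$ is one-to-one on $\Gamma$, so it preserves quasi-independence. By Theorem \ref{known}(a), every finite $F\subseteq E$ satisfies the hypothesis of Proposition \ref{split} with $\delta_1=\delta_0$. Now apply Lemma \ref{compact} with $b=0$.
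\end{proof}

\begin{remark}
(i) Suppose a set satisfies no non-trivial relation with exponents in $[-n,n]$. In a torsion-free group these are the $n$-degree independent sets of \cite{HY} that omit $\mathbf 1$. By (\ref{count}) its finite subsets are $n$-stable, so the set is weak $(14\pi/n)$-Kronecker. The example $\{1,n+1\}\subseteq\mathbb Z$ shows that the order $1/n$ is correct. For comparison, the quantitative Kronecker theorem of Gonek and Montgomery \cite{GM} for $N$ frequencies excludes relations with exponents up to about $\varepsilon^{-1}\log(N/\varepsilon)$.

(ii) We do not settle the related question, also mentioned in \cite{HY}, of whether every Sidon subset of $\mathbb Z\setminus\{0\}$ is itself $\varepsilon$-Kronecker for some $\varepsilon<2$.
\end{remark}

\section{Sidon sets in groups with torsion}

When $\Gamma$ has torsion, raising to the power $q$ can destroy quasi-independence. We will show that whenever it does so on a large scale, part of the set can be handled by linear algebra over a finite field. As in \cite{MM} and \cite{Le}, the tool for that part is the Rado--Horn theorem \cite{Ho}. It says that a finite family of vectors splits into $k$ linearly independent families if every subfamily $B$ spans a space of dimension at least $|B|/k$.

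For $Y\subseteq\Gamma$, let $\Gamma_Y$ be the subgroup generated by $Y$. For an abelian group $H$, write $H[j]=\{\gamma\in H:\gamma^j=\mathbf 1\}$ and $H^j=\{\gamma^j:\gamma\in H\}$. We keep the notation $K$, $M$, $q$ of the last section.

\begin{lemma}\label{products}
For each $\delta>0$ there is $\delta_1>0$ with the following property. If a family of $n$ characters has at least $2^{\delta n}$ distinct subproducts, then it has a quasi-independent subfamily with at least $\delta_1n$ members.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be the family, with $n\ge1$. Order $\mathbb Z^n$ first by the sum of the coordinates and then lexicographically. Write each subproduct as $\prod\gamma_i^{z_i}$ with the least possible vector $z$ of non-negative integers. Then $\sum z_i\le n$.

The $\gamma_i$ with $z_i>0$ are quasi-independent. Indeed, a non-zero relation $v$ among them with entries $0,\pm1$ would give two more representations $z\pm v$, one of them smaller than $z$. The number of vectors $z$ with $\sum z_i\le n$ and at most $\delta_1n$ non-zero entries is
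\[
\sum_{j\le\delta_1n}\binom nj^2\le(e/\delta_1)^{2\delta_1n}.
\]
This is less than $2^{\delta n}$ if $\delta_1$ is small enough in terms of $\delta$.
\end{proof}

For finite $B\subseteq\Gamma$, let $\mathcal H(B)$ be the Shannon entropy, in bits, of $\prod_{\gamma\in B}\gamma^{qv_\gamma}$, where the $v_\gamma$ are independent and uniform on $\{0,1\}$. This function is non-decreasing and submodular \cite{KV}.

\begin{lemma}\label{peel}
Let $E$ and $\delta_0$ be as in Theorem \ref{known}(a), and put $k_0=\lceil2\delta_0^{-1}\log_2q\rceil$. Every non-empty finite $Y\subseteq E$ has a proper subset $Y'$ for which one of the following holds.
\begin{enumerate}
\item $\mathcal H(B\cup Y')-\mathcal H(Y')\ge\delta_0|B|/2$ for all $B\subseteq Y\setminus Y'$.
\item There is a prime $p$ with $\dim_{\mathbb F_p}\Gamma_Y[p]\ge|Y|/k_0$ such that $Y\setminus Y'$ splits into $k_0$ sets, each linearly independent in the $\mathbb F_p$-vector space $\Gamma_Y/(\Gamma_{Y'}\Gamma_Y^{\,p})$.
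\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a set function $g$ has $g(\emptyset)=0$ and $g(Y)\ge c|Y|$. Then $g(S)-c|S|$ attains its minimum over $S\subseteq Y$ at some proper subset $Y'$. Hence
\begin{equation}\label{layer}
g(B\cup Y')-g(Y')\ge c|B|\quad\text{for all }B\subseteq Y\setminus Y' .
\end{equation}
If $\mathcal H(Y)\ge\delta_0|Y|/2$, this gives (1).

Otherwise, take a quasi-independent $Q\subseteq Y$ with $|Q|\ge\delta_0|Y|$. Its $2^{|Q|}$ subproducts are distinct, and the fibres of $\gamma\mapsto\gamma^q$ on $\Gamma_Y$ have $|\Gamma_Y[q]|$ elements. So
\[
\delta_0|Y|/2>\mathcal H(Y)\ge\mathcal H(Q)\ge\delta_0|Y|-\log_2|\Gamma_Y[q]| .
\]
Among the primes dividing $q$, let $p$ maximize $t=\dim\Gamma_Y[p]$. Then $|\Gamma_Y[q]|\le q^t$, so $t\ge|Y|/k_0$. As $\Gamma_Y$ is finitely generated, $\Gamma_Y/\Gamma_Y^{\,p}$ has dimension at least $t$. Let $g(S)$ be the dimension of the span of $S$ in this space. Apply (\ref{layer}) with $c=1/k_0$. The Rado--Horn theorem then gives (2).
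\end{proof}

\begin{theorem}\label{torsion}
Let $\Gamma$ be any discrete abelian group and let $0<\varepsilon\le2$. Call a prime $p$ small if $2\sin(\pi/2p)\ge\varepsilon$.

(a) Every Sidon subset of $\Gamma\setminus\{\mathbf 1\}$ is a finite union of $\varepsilon$-Kronecker sets if and only if $\Gamma$ has no element of small prime order.

(b) Every Sidon subset of $\Gamma$ is, apart from a finite set, a finite union of $\varepsilon$-Kronecker sets if and only if $\Gamma$ has only finitely many elements of small prime order.

In both cases at most $C\varepsilon^{-10}$ Kronecker sets are needed, where $C$ depends only on the Sidon constant.
\end{theorem}

\begin{proof}
The values of a character of order $p$ are at distance at least $2\sin(\pi/2p)$ from $e^{i\pi/p}$. So an element of small prime order lies in no $\varepsilon$-Kronecker set. Singletons are Sidon, and this proves necessity in (a). There are only finitely many small primes. So if the condition in (b) fails, then $\Gamma[p]$ is infinite for one of them. A basis of $\Gamma[p]$ is weak $\sqrt2$-Kronecker, hence Sidon, and this proves necessity in (b).

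Conversely, suppose $\Gamma$ has $b_0<\infty$ elements of small prime order, and let $E\subseteq\Gamma\setminus\{\mathbf 1\}$ be Sidon. Take $K=\lceil15\pi/\varepsilon\rceil$. Let $p_0$ be the least prime that is not small, and put
\[
\varepsilon'=\max\{14\pi/K,\ 2\sin(\pi/2p_0)\}<\varepsilon .
\]

Given a finite $F\subseteq E$, apply Lemma \ref{peel} repeatedly to obtain
\[
F=Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_l,\qquad Y_{i+1}=Y_i' .
\]
Stop when $Y_l$ is empty, or when the lemma applied to $Y_l$ gives alternative (2) with a small prime. In either event $|Y_l|\le k_0b_0$. Each layer $Y_i\setminus Y_{i+1}$ is of type (1), or else of type (2) with a prime $p_i\ge p_0$.

Let $F_1$ be the union of the layers of type (1), and let $B\subseteq F_1$. With $B_i=B\cap(Y_i\setminus Y_{i+1})$, submodularity gives
\[
\mathcal H(B)\ge\sum_i\big(\mathcal H(B_i\cup Y_{i+1})-\mathcal H(Y_{i+1})\big)\ge\delta_0|B|/2 .
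\]
Thus the family $(\gamma^q)_{\gamma\in B}$ has at least $2^{\delta_0|B|/2}$ distinct subproducts. By Lemma \ref{products}, $F_1$ satisfies the hypothesis of Proposition \ref{split}, with $\delta_1$ depending only on $\delta_0$. So $F_1$ splits into $\lceil2^{11}K^{10}/\delta_1\rceil$ weak $\varepsilon'$-Kronecker sets.

For $1\le j\le k_0$, let $A_j$ be the union, over the layers of type (2), of the $j$-th linearly independent set of the layer. We show that $A_j$ is weak $\varepsilon'$-Kronecker. Let $\phi:A_j\to\mathbb T$. Start with the trivial character of $\Gamma_{Y_l}$ and extend it successively to $\Gamma_{Y_{l-1}},\dots,\Gamma_{Y_0}$.

At a layer of type (1), take any extension. At a layer of type (2), take any extension and multiply it by a character of $\Gamma_{Y_i}/(\Gamma_{Y_{i+1}}\Gamma_{Y_i}^{\,p_i})$. This leaves the values already chosen unchanged. By linear independence, it can multiply the values on $A_j\cap(Y_i\setminus Y_{i+1})$ by arbitrary $p_i$-th roots of unity. So we can bring each of these values within $2\sin(\pi/2p_i)\le\varepsilon'$ of $\phi$. Finally, extend the character to $\Gamma$.

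We have partitioned $F$ into $k_0+\lceil2^{11}K^{10}/\delta_1\rceil\le C\varepsilon^{-10}$ weak $\varepsilon'$-Kronecker sets and a set with at most $k_0b_0$ elements. Lemma \ref{compact} gives the same for $E$. This proves (b), and the case $b_0=0$ is (a).
\end{proof}

When $\varepsilon>\sqrt2$ there are no small primes. Combining this with Theorem \ref{known}(b) gives a characterization that needs no hypothesis on the group.

\begin{corollary}
Let $\Gamma$ be any discrete abelian group and let $\sqrt2<\varepsilon<2$. A subset of $\Gamma\setminus\{\mathbf 1\}$ is Sidon if and only if it is a finite union of $\varepsilon$-Kronecker sets.
\end{corollary}

At the other extreme, part (b) of the theorem applies with every $\varepsilon>0$ when each $\Gamma[p]$ is finite. This includes the Pr\"ufer groups, $\mathbb Q/\mathbb Z$, and the groups $\bigoplus\mathbb Z_{p_i}$ with $p_i\to\infty$ considered in \cite{HY}.

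\end{document}
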